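\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The codimension of the locus of high Waring rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The Waring rank of a form of degree $d$ is the least number of $d$th
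powers of linear forms that add up to it. The rank $g$ of a general form
was found by Alexander and Hirschowitz, \cite{AH1}. Special forms may
have rank bigger than $g$, and it is natural to ask how many of them
there are. Such forms are known to exist, for $d\geq 3$, in the following
cases:
\begin{itemize}
\item in two variables, where they go back to Sylvester and form a locus
of codimension one or two, see \cite[\S 4]{BHMT};
\item in three variables, see \cite{CCG} and \cite{BT};
\item in four variables and odd degree, \cite{BT}.
\end{itemize}

The question makes sense for any nondegenerate irreducible projective
variety $X$. The rank of a point is the least number of points of $X$
whose span contains it, $g$ is the generic rank, and $W_k$ is the closure
of the points of rank $k$. Buczy\'nski, Han, Mella and Teitler started the
study of these loci for $k>g$ and pointed out that their dimension is
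unknown. Their general bound is the following.

\begin{Th}[\cite{BHMT}]\label{th:old}
The locus $W_{g+1}$ contains all points of rank bigger than $g$, and
$\codim W_{g+k}\geq 2k-1$ for every $k\geq 1$.
\end{Th}

This is sharp for binary forms of odd degree. For $k=1$ it only says that
$W_{g+1}$ is a proper subvariety, and we know of no better estimate in
large degree. We prove that in dimension at least two the codimension has
the largest possible order of magnitude. The empty set is given infinite
codimension.

\begin{Th}\label{th:main}
Let $X$ be a smooth irreducible projective variety of dimension $n\geq 2$
and $L$ a very ample line bundle. There is a constant $c>0$ such that, for
all large $d$, the embedding of $X$ by $|L^d|$ satisfies
$$\codim W_{g+1}\geq c\,h^0(X,L^d).$$
In particular, for $n\geq 2$ and $d$ large, the forms of degree $d$ in
$n+1$ variables whose rank exceeds the generic one have codimension at
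least $c_n\binom{n+d}{n}$, with $c_n>0$.
\end{Th}

The same proof answers a question on the summands of a general form.
Following Carlini, Catalisano and Oneto, \cite{CCO}, the \emph{forbidden
locus} of $f$ is the set of linear forms that occur, up to scalars, in no
minimal decomposition of $f$. They conjectured that it is never empty.
Flavi, \cite[Remark 5.33]{Fl}, found the counterexample
$(x_0^2+x_1^2+x_2^2)^3$, and harmonic forms give examples over the reals,
\cite{HTYZ}. These forms are very special. We show that there are
counterexamples in any number of variables from three on, and that in
suitable degrees almost every form is one.

\begin{Th}\label{th:forb}
For all but finitely many pairs $(n,d)$ with $n\geq 2$ and $d\geq 3$ the
following holds. A general form of degree $d$ in $n+1$ variables has empty
forbidden locus if and only if $\binom{n+d}{n}\equiv 1 \pmod{n+1}$.
\end{Th}

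Here is the plan of the proofs. A subvariety of codimension $t$ contains a
combination of $g$ general points of $X$ with at most $t$ zero
coefficients. So it is enough to show that all points near such a
combination have rank at most $g$. As in \cite{CR}, this local question is
governed by a tangential projection, that is by a linear system with
general double points. The difficulty is that we need a surjectivity
statement, while the usual degenerations only give dominance. We
specialize the double points, by the differential Horace method of
\cite{AH1} and \cite{AH2}, until the whole linear system contains a
divisor. What is left is a projection from simple points. A specialization
with this effect was used, for a hyperplane, in \cite[\S 2]{Me}. Our
divisor has large degree, and this allows us to collect the simple points
in many small clusters. Each cluster gives a surjective map onto $\P^n$,
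and the product of these maps stays surjective under perturbation.

Section \ref{sec:not} contains the notation and three auxiliary lemmas.
In Section \ref{sec:lim} we construct the limit linear systems and prove
Theorems \ref{th:main} and \ref{th:forb}.

\section{Notations and preliminaries}\label{sec:not}

The ground field is $\C$, and limits are taken in the Euclidean topology.
We fix $X$, $L$ and $n\geq 2$ as in Theorem \ref{th:main}, and set
$$S_k=H^0(X,L^k),\qquad N_k=\dim S_k.$$
A nonzero section and its divisor are denoted by the same letter. We say
that a space of sections on a smooth variety has \emph{maximal rank} if
any number of general double points either impose independent conditions
on it or leave only the zero section. We use the following two theorems of
Alexander and Hirschowitz.

\begin{theorem}[\cite{AH1}, \cite{AH2}]\label{th:AH}
Forms of degree $k\geq 5$ on a projective space have maximal rank. If $Y$
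is a smooth irreducible projective variety of positive dimension and $L$
is ample on $Y$, then $H^0(Y,L^k)$ has maximal rank for all large $k$.
\end{theorem}

To treat our two theorems together we allow one prescribed point.

\begin{definition}\label{def:E}
Fix $d$, and let $B\subset X$ be a set of $\kappa\in\{0,1\}$ points. Let
$\hat X\subset S_d^*$ be the affine cone over $X$ and
$V=S_d^*/\langle B\rangle$. Define $s$ and $e$ by
$$N_d-\kappa=s(n+1)-e,\qquad 0\leq e\leq n.$$
Let $E_B\subset V$ be the closure of the complement of the image of the
sum map $\hat X^s\to V$. For $P\in X^k$ let $\cL_P\subset S_d$ be the
space of sections vanishing on $B$ and singular at $P$.
\end{definition}

The complement in question is a constructible cone, so its Zariski and
Euclidean closures agree. The differential of the sum map $\hat X^k\to V$,
at any nonzero vectors over $P$, has cokernel $\cL_P^*$. This is
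Terracini's lemma.

The first lemma makes room for a fixed scheme among general double points.
It is in the spirit of the stationarity arguments of \cite{BC}.

\begin{lemma}\label{le:room}
Let $Z$ be a scheme of length $\ell$ imposing independent conditions on
$S_k$. If $r+\ell$ general double points impose independent conditions on
$S_k$, then so does the union of $Z$ and $r$ general double points.
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_{r+\ell}\subset S_k^*$ be the spans of the double points.
The space $\langle Z\rangle\cap\bigoplus T_i$ has dimension at most
$\ell$, so it projects injectively to the sum of some $\ell$ of the $T_i$.
The sum of the other $r$ meets $\langle Z\rangle$ only in zero.
\end{proof}

Next we need the differential Horace lemma of \cite{AH1} and \cite{AH2} as
a statement on limits. We include the short proof.

\begin{lemma}\label{le:horace}
Let $G\in S_a$ be a smooth divisor disjoint from $B$. Let $A,A'\subset G$
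and $P'\subset X\setminus(G\cup B)$ be disjoint sets, with $k$ points in
all. Assume that
\begin{equation}\label{eq:trace}
\text{if $F\in S_d$ and $F|_G$ is singular at $A$ and zero on $A'$, then
$F|_G=0$.}
\end{equation}
Let $\cM$ be the space of $F\in S_{d-a}$ that vanish on $A\cup B$, are
singular at $P'$, and have $F|_G$ singular at $A'$. Assume that
$\dim\cM=N_d-\kappa-k(n+1)$. Then, for any dense Zariski open set
$\cU\subset X^k$, the space $G\cdot\cM$ is a limit of spaces $\cL_P$ of
the same dimension, with $P\in\cU$.
\end{lemma}
\begin{proof}
At each point of $A'$ take local coordinates $(\xi,y)$ in which $G=y$, and
move the point to $(0,\eta)$. Together with $A\cup P'$ this gives
$P_\eta\in X^k$. Let $F_\eta\in\cL_{P_\eta}$ converge along a sequence
$\eta\to 0$, and write $F_\eta=f_\eta(\xi)+y\,h_\eta(\xi,y)$ near a point
of $A'$. Both $F_\eta$ and $\partial_yF_\eta$ vanish at $(0,\eta)$, hence
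$f_\eta(0)=O(\eta^2)$. By (\ref{eq:trace}) we get $F_\eta|_G=O(\eta^2)$.
Thus the limit is $G\cdot F$ with $F\in S_{d-a}$, and
$$h_\eta(0,\eta)=-f_\eta(0)/\eta\to 0,\qquad
\partial_\xi h_\eta(0,\eta)=-\partial_\xi f_\eta(0)/\eta\to 0.$$
So $F|_G$ is singular at $A'$. The other conditions defining $\cM$ are
clearly satisfied. Since $\dim\cL_P\geq\dim\cM$ for every $P$, equality
holds for $P_\eta$ with $\eta\neq0$ small, and
$\cL_{P_\eta}\to G\cdot\cM$. Finally $\cL_P$ varies continuously on the
open set where its dimension is minimal, so we may move $P_\eta$ into
$\cU$.
\end{proof}

We now describe the kind of surjectivity that survives a perturbation.

\begin{definition}
A polynomial map $\chi:\C^n\to\C^{n+1}$ is a \emph{block} if every nonzero
vector of $\C^{n+1}$ has a preimage under
$(\lambda,x)\mapsto\lambda\chi(x)$ at which the differential of this map
is invertible. Given a block, define
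$$\Psi_j:(\C\times\C^n)^j\to(\C^{n+1})^j,\qquad
\Psi_j(\lambda,x)=(\lambda_1\chi(x_1),\dots,\lambda_j\chi(x_j)).$$
A sequence of holomorphic maps, defined on polydiscs centered at the
origin that exhaust $(\C\times\C^n)^j$, is \emph{admissible} if, for every
$i$, each map is independent of $x_i$ on the hyperplane $\lambda_i=0$.
Convergence of maps means uniform convergence on compact sets.
\end{definition}

\begin{lemma}\label{le:perturb}
Let $\chi$ be a block and $\Pi:(\C^{n+1})^j\to\C^w$ a linear surjection.
Let $\Psi^\nu$ be an admissible sequence converging to $\Pi\circ\Psi_j$,
and $v^\nu\in\C^w$ a bounded sequence. Then $v^\nu$ is in the image of
$\Psi^\nu$ for all large $\nu$.
\end{lemma}
\begin{proof}
If $\sigma$ is a linear section of $\Pi$, we may replace $\Psi^\nu$ by
$\Psi_j+\sigma(\Psi^\nu-\Pi\Psi_j)$ and $v^\nu$ by $\sigma v^\nu$. So
assume that $\Pi$ is the identity. We use induction on $j$, the case $j=0$
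being trivial. Suppose that, along a subsequence, $v^\nu$ is never in the
image.

The value $\Psi^\nu(0,x)$ does not depend on $x$ and tends to zero. After
subtracting it from $\Psi^\nu$ and from $v^\nu$ we have $\Psi^\nu(0,x)=0$.
Then $\rho_\nu=|v^\nu|$ is positive and bounded. By the Schwarz lemma
$|\Psi^\nu-\Psi_j|\leq o(1)|\lambda|$ on every compact set. Hence the maps
$\rho_\nu^{-1}\Psi^\nu(\rho_\nu\lambda,x)$ still converge to $\Psi_j$. We
may therefore assume that $v^\nu$ tends to a unit vector
$(v_1,\dots,v_j)$, say with $v_j\neq0$.

Write $y_i=(\lambda_i,x_i)$ and $y'=(y_1,\dots,y_{j-1})$. Let $y^0$ be a
preimage of $v_j$ as in the definition of a block. Apply the implicit
function theorem to the last component of the equation
$\Psi^\nu(y',y_j)=v^\nu$. For $y'$ in any given polydisc and $\nu$ large,
it has a unique solution $y_j^\nu(y')$ in a fixed small neighborhood of
$y^0$. This solution is holomorphic in $y'$ and converges uniformly to
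$y^0$. By uniqueness it is independent of $x_i$ where $\lambda_i=0$. So
the first $j-1$ components of $\Psi^\nu(y',y_j^\nu(y'))$ form an
admissible sequence converging to $\Psi_{j-1}$. By induction they take the
value $(v_1^\nu,\dots,v_{j-1}^\nu)$ for large $\nu$, a contradiction.
\end{proof}

\section{Limits of linear systems}\label{sec:lim}

We start by producing blocks from simple points. Let $\cP_m$ be the space
of polynomials of degree at most $m$ on $\C^n$.

\begin{proposition}\label{pro:block}
For every $n\geq2$ there is an integer $m\geq5$, with $m=5$ if $n$ is
large, for which the following holds. There are
\begin{itemize}
\item a set $Q\subset\C^n$ of $q=\dim\cP_m-n-1$ points, such that the
polynomials in $\cP_m$ vanishing on $Q$ form a space
$\cS=\langle\psi_0,\dots,\psi_n\rangle$ of dimension $n+1$,
\item a nonzero polynomial $\Gamma\in\cP_{m+1}$ vanishing on $Q$,
\end{itemize}
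such that $\chi=\Gamma\cdot(\psi_0,\dots,\psi_n)$ is a block.
\end{proposition}
\begin{proof}
Call an $n$-tuple in $\cP_m^n$ \emph{rich} if it has more than $q$ simple
zeros in $\C^n\setminus H$ for every hyperplane $H\subset\P^n$, and
\emph{poor} otherwise. Richness is a constructible condition. It is open,
because simple zeros persist and the space of hyperplanes is compact. So
the poor tuples form a Zariski closed cone.

\begin{claim}\label{cl:poor}
For a suitable $m\geq5$, equal to $5$ if $n$ is large, the poor tuples
have codimension bigger than $n$.
\end{claim}
\begin{proof}[Proof of the claim]
Every component of the cone contains the origin. So it is enough to find a
linear subspace of $\cP_m^n$ in which poor tuples have codimension bigger
than $n$.

For fixed $n$ take the tuples $(f_1(x_1),\dots,f_n(x_n))$, with $m>2n$. A
polynomial in one variable of degree $m-i$, with multiple roots of
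multiplicities $\mu_l$, lies in a stratum of codimension
$i+\sum(\mu_l-1)$ and has $m-i-\sum\mu_l$ simple roots. Thus, outside a
set of codimension bigger than $n$, each $f_i$ has at least $m-2n$ simple
roots. There are then at least $(m-2n-1)^n$ simple zeros off any
hyperplane. This exceeds $\binom{n+m}{n}$ for large $m$, since $n\geq2$.

For large $n$ take $m=5$ and write
$\C^n=\C^{n_1}\times\C^{n_2}\times\C^{n_3}$, with
$n_i\geq\lfloor n/3\rfloor$. Choose
$k_i=\lfloor\binom{n_i+5}{5}/(n_i+1)\rfloor$ general points in $\C^{n_i}$.
Take the tuples that consist, for each $i$, of $n_i$ polynomials on
$\C^{n_i}$ vanishing at these points. By Theorem \ref{th:AH} the Jacobian
matrices at the $k_1+k_2+k_3$ points can be prescribed freely. So, outside
a set of codimension $n+1$, at most $n$ of them are singular. A hyperplane
of $\C^{n_i}$ contains at most $n_i$ of the chosen points. Hence there are
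at least $\prod(k_i-2n)$ simple zeros off any hyperplane. This number has
order $n^{12}$, while $q$ has order $n^5$.
\end{proof}

Let $Q$ be a very general set of $q$ points. The Veronese variety
$v_m(\P^n)$ has codimension $q$. By the general position theorem,
\cite[Chapter III, \S1]{ACGH}, a general $\P^q$ meets it transversally, in
points in linear general position. Therefore the base scheme of $\cS$ in
$\P^n$ is the reduced set $Q$. The analogous statement holds for subsets
of $Q$.

\begin{claim}\label{cl:isol}
Each $p\in Q$ is an isolated zero of every hyperplane $\Lambda\subset\cS$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $Y$ be the blow up of $\P^n$ at $Q\setminus\{p\}$, with hyperplane
class $H$ and exceptional divisor $E$. The system $|mH-E|$ gives a
morphism $\varphi:Y\to\P^{n+1}$. Its fiber through the general point $p$
is $p$ itself, so $\varphi$ is birational onto its image, and an embedding
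near $p$. Suppose that $\Lambda$ vanishes on an irreducible curve
$C\subset Y$ through $p$. Then $\varphi$ maps $C$ birationally onto a
line. So $C$ is rational and $(mH-E)\cdot C=1$. Since
$K_Y=-(n+1)H+(n-1)E$, we get
$$K_Y\cdot C=\big((n-1)m-n-1\big)H\cdot C-(n-1)\geq 3n-5>0.$$
But a rational curve through a very general point is free,
\cite[II.3.11]{Ko}, and has negative canonical degree.
\end{proof}

Suppose that for very general $Q$ some hyperplane $\Lambda\subset\cS$ has
a poor basis. By Claim \ref{cl:isol} each $\Lambda$ arises from finitely
many such $Q$. So these subspaces fill a set of dimension at least $nq$ in
the Grassmannian of $n$-dimensional subspaces of $\cP_m$. The latter has
dimension $n(q+1)$, against Claim \ref{cl:poor}. We may thus fix $Q$ so
that all hyperplanes of $\cS$ have rich bases.

Set $\psi=(\psi_0,\dots,\psi_n)$ and
$\Gamma=\psi_0+x_1\psi_1+\dots+x_n\psi_n$. Given
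$0\neq v\in\C^{n+1}$, let
$\Lambda=\{\sum\alpha_i\psi_i:\sum\alpha_iv_i=0\}$. It has a simple zero
$x\notin Q$ with $v_0+\sum v_ix_i\neq0$. Then $\psi(x)$ is a nonzero
multiple of $v$, and so $\Gamma(x)\neq0$. As the zero is simple, the map
$[\chi]=[\psi]$ to $\P^n$ is \'etale at $x$. Hence $\chi$ is a block.
\end{proof}

From now on $m$, $Q$, $\cS$, $\Gamma$ and $\chi$ are fixed as above, and
$M=\dim\cP_{m+1}$.

\begin{definition}\label{def:room}
Let $t\geq1$. We say that $d$ \emph{has room for $t$ blocks} if there are
positive integers $a$ and $b$, with $2a<d$, such that
\begin{itemize}
\item[(i)] $S_{d-a}$ and $S_{d-2a}$ have maximal rank on $X$, and $S_k|_H$
has maximal rank on a general $H\in|L|$, for $d-a<k\leq d$;
\item[(ii)] $t\leq N_b$ and $(m+2)(b+1)\leq a$;
\item[(iii)] setting $D=N_d-N_{d-a}$ and $D'=N_{d-a}-N_{d-2a}$, we have
$$R:=(n+1)(tM+an)\leq\min\{N_a,\ D/n,\ D'-D/n\}.$$
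\end{itemize}
\end{definition}

The next result finds a product of blocks in a limit of tangential
projections.

\begin{theorem}\label{th:limit}
Assume that $d$ has room for $t$ blocks. Let $1\leq j\leq t$ and
$w=j(n+1)-e$. Then $j<s$, and for every dense Zariski open set
$\cU\subset X^{s-j}$ there are
\begin{itemize}
\item points $P^\nu\in\cU$ with $\dim\cL_{P^\nu}=w$, and bases of
$\cL_{P^\nu}$, seen as maps $\tau^\nu:V\to\C^w$,
\item holomorphic maps $\gamma_1^\nu,\dots,\gamma_j^\nu$ to $\hat X$,
defined on polydiscs exhausting $\C^n$,
\end{itemize}
such that $\tau^\nu(\sum\lambda_i\gamma^\nu_i(x_i))$ converges to
$\Pi\circ\Psi_j$ for some linear surjection $\Pi$.
\end{theorem}
\begin{proof}
We shall apply Lemma \ref{le:horace} with $|A|=u$, $|A'|=\delta$ and
$|P'|=r$, where
$$u=\sum_{k=d-a+1}^{d}\Big\lfloor\frac{N_k-N_{k-1}}{n}\Big\rfloor,\qquad
\delta=D-nu,\qquad r=s-j-u-\delta.$$
Then $0\leq\delta<an$ and
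\begin{equation}\label{eq:count}
N_{d-a}=(n+1)r+n\delta+\kappa+u+w.
\end{equation}
By (iii) we have $u\geq\delta+(n+1)tM$ and
$u+n\delta+\kappa+w\leq D/n+R\leq D'$. With (\ref{eq:count}) this gives
\begin{equation}\label{eq:ineq}
(n+1)(r+\delta+tM)\leq N_{d-a},\qquad (n+1)r\geq N_{d-2a}.
\end{equation}
In particular $r>0$ and $j<s$. By (i) and the second inequality, if
$G\in S_a$ is reduced and $P'$ consists of $r$ general points, then
\begin{equation}\label{eq:empty}
\text{no nonzero section in $S_{d-a}$ singular at $P'$ vanishes on $G$.}
\end{equation}

\smallskip\noindent\emph{Step 1: the restriction to $G$.}
The data $(G,A,A')$, with $G$ smooth, form an irreducible family. Any
divisor in $|L^a|$ with $u+\delta$ marked smooth points is a limit of
members of this family. We check (\ref{eq:trace}) for the general member.
Since $nu+\delta=D$, it says that the conditions at $A$ and $A'$ are
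independent, and this is an open property. So we may test it on a union of
general divisors $H_k\in|L|$, $d-a<k\leq d$. Write
$N_k-N_{k-1}=nu_k+\delta_k$ with $0\leq\delta_k<n$. Put $u_k$ general
points of $A$ and $\delta_k$ general points of $A'$ on $H_k$. By (i), a
section as in (\ref{eq:trace}) vanishes on $H_d$. The quotient vanishes on
$H_{d-1}$, and so on. This proves (\ref{eq:trace}).

\smallskip\noindent\emph{Step 2: a special divisor.}
Choose general points $z_1,\dots,z_j\in X$. At each of them fix local
coordinates $x$ and a trivialization of $L$, and write $F_{(i)}(x)$ for the
local expression of a section $F$. Let $Z_k$ be the union of the $k$th
infinitesimal neighborhoods of the $z_i$. Restriction to $Z_k$ is the jet
map to $\cP_k^{\,j}$.

By (ii) there are $F_i\in S_b$ vanishing at all these points except $z_i$.
The spaces $F_i^{m+2}S_{m+1}$ show that $Z_{m+1}$ imposes independent
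conditions on $S_k$ for $k\geq a-1$. It follows that
\begin{equation}\label{eq:onemore}
\text{$Z_{m+1}$ and any further point $p$ impose independent conditions on
$S_k$, $k\geq a$.}
\end{equation}
Indeed, multiples of a section of $L$ that vanishes at $p$ and at no $z_i$
already have arbitrary jets on $Z_{m+1}$.

Consider the sections in $S_a$ whose $(m+1)$-jet at every $z_i$ is the
homogeneous part of degree $m+1$ of $\Gamma$. They form an affine space of
dimension $N_a-jM>\delta$. Let $G_0$ be a general element. By
(\ref{eq:onemore}) and Bertini's theorem it is smooth away from the $z_i$,
hence reduced. Let $A'_0$ consist of $\delta$ smooth points of $G_0$. We
can arrange that $A'_0$ is general in $X^\delta$. In fact $\delta$ general
points impose independent conditions on our affine space. So the pairs
$(G_0,A'_0)$ with $A_0'$ general form an irreducible family of dimension
$N_a-jM+\delta(n-1)$, and this family dominates the affine space.

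Let $P'$ consist of $r$ general points. The scheme $Z_m\cup B$ has length
at most $tM$. By (i), (\ref{eq:ineq}), (\ref{eq:onemore}) and Lemma
\ref{le:room}, this scheme and the double points at $A'_0\cup P'$ impose
independent conditions on $S_{d-a}$. Let $\cN$ be the space of
$F\in S_{d-a}$ that vanish on $B$, are singular at $P'$, and have
$F|_{G_0}$ singular at $A'_0$. Then $\dim\cN=u+w$ by (\ref{eq:count}), and
the jet map $\cN\to\cP_m^{\,j}$ is onto. Its kernel has dimension
$$u+w-j(q+n+1)=u-jq-e.$$
By (\ref{eq:empty}) we can choose a set $A_0$ of $u-jq-e$ smooth points of
$G_0$ imposing independent conditions on this kernel. The sections in
$\cN$ that vanish on $A_0$ then map isomorphically to $\cP_m^{\,j}$.

\smallskip\noindent\emph{Step 3: the clusters.}
Take a sequence of positive numbers $\eps=\eps_\nu\to0$. There are
sections converging to $G_0$ whose $(m+1)$-jet at every $z_i$ is
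$\eps^{m+1}\Gamma(x/\eps)$. Moving them slightly we get general sections
$G^\nu\to G_0$ such that
\begin{equation}\label{eq:G}
\eps^{-m-1}G^\nu_{(i)}(\eps x)\to\Gamma(x),\qquad i=1,\dots,j.
\end{equation}
By Hurwitz's theorem there are sets $Q_i^\nu\to Q$ of $q$ points such that,
in the chart at $z_i$, the set $\eps Q_i^\nu$ lies on $G^\nu$. Choose also
sets $A'^\nu\to A'_0$ and $A_0^\nu\to A_0$ on $G^\nu$. Let $A^\nu$ be the
union of $A_0^\nu$, of the $j$ clusters $\eps Q_i^\nu$, and of $e$ more
general points of $G^\nu$. It has $u$ points. All these choices allow
small perturbations. So we may assume that $(G^\nu,A^\nu,A'^\nu)$ is
general and, by Step 1, satisfies (\ref{eq:trace}). Let $\cM^\nu$ be the
corresponding space of Lemma \ref{le:horace}.

First impose only the conditions at $B$, $P'$, $A'^\nu$ and $A_0^\nu$.
They converge to the independent conditions of Step 2. So, for large
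$\nu$, the resulting space maps isomorphically to $\cP_m^{\,j}$, with
uniformly bounded inverse. Given $(\phi_i)\in\cP_m^{\,j}$, its element $F$
with $m$-jets $\phi_i(x/\eps)$ has norm $O(\eps^{-m})$. By Taylor's
formula
$$F_{(i)}(\eps x)=\phi_i(x)+O(\eps),$$
uniformly for $x$ and $(\phi_i)$ in compact sets. In the coordinates
$(\phi_i)$, the conditions at the clusters therefore converge to the
independent conditions $\phi_i|_Q=0$. They cut out a space of dimension
$j(n+1)$ converging to $\cS^j$. By (\ref{eq:empty}) the last $e$ points
impose independent conditions on it. Thus $\dim\cM^\nu=w$. Along a
subsequence there are bases $F_1^\nu,\dots,F_w^\nu$ of $\cM^\nu$ such that
the tuples $\big((F_k^\nu)_{(i)}(\eps x)\big)_i$ converge to linearly
independent elements $(\phi_{k,i})_i$ of $\cS^j$.

Let $\gamma_i^\nu(x)\in\hat X$ be the functional
$F\mapsto\eps^{-m-1}F_{(i)}(\eps x)$ on $S_d$. By (\ref{eq:G}) the value
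of $\sum\lambda_i\gamma_i^\nu(x_i)$ on $G^\nu F_k^\nu$ converges to
$$\sum_i\lambda_i\Gamma(x_i)\phi_{k,i}(x_i),\qquad k=1,\dots,w.$$
These are $w$ independent linear combinations of the coordinates of
$\Psi_j$. By Lemma \ref{le:horace}, for each $\nu$ we can approximate the
sections $G^\nu F_k^\nu$ as closely as we wish by a basis of
$\cL_{P^\nu}$, with $P^\nu\in\cU$. This preserves the limit.
\end{proof}

\begin{theorem}\label{th:codim}
If $d$ has room for $t$ blocks, then $\codim E_B>t$.
\end{theorem}
\begin{proof}
We first prove the following statement, for $0\leq j\leq t$.

\begin{claim}\label{cl:open}
For general $P\in X^{s-j}$, no sum of nonzero vectors over the points of
$P$ lies in $E_B$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $j\geq1$. If the claim fails, then by constructibility it fails at
every point of a dense open set $\cU$. Apply Theorem \ref{th:limit} to
$\cU$, and let $v^\nu\in E_B$ be such a sum over $P^\nu$. Since
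$\dim\cL_{P^\nu}=w$, the sum map $\hat X^{s-j}\to V$ is an immersion at
the summands of $v^\nu$. Its local image is a submanifold $\Sigma^\nu$ of
codimension $w$. Near $v^\nu$ it is the zero set of a holomorphic map
$\rho^\nu$ to $\C^w$ whose differential at $v^\nu$ is $\tau^\nu$. Consider
$$\Psi^\nu(\lambda,x)=\frac1{\theta_\nu}\,
\rho^\nu\Big(f^\nu+\theta_\nu\sum_{i=1}^j\lambda_i\gamma_i^\nu(x_i)\Big)$$
on compact polydiscs that exhaust $(\C\times\C^n)^j$. Here we first choose
$\theta_\nu>0$ so small that, for $f^\nu=v^\nu$, this map is defined and
lies within $1/\nu$ of $\tau^\nu(\sum\lambda_i\gamma_i^\nu(x_i))$. Then we
choose $f^\nu$ outside the image of $\hat X^s$, and so near to $v^\nu$
that the same holds with $2/\nu$. This is possible because
$v^\nu\in E_B$.

The sequence $\Psi^\nu$ is admissible and converges to $\Pi\circ\Psi_j$.
By Lemma \ref{le:perturb}, $\Psi^\nu$ has a zero for large $\nu$. Then
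$f^\nu$ differs from a point of $\Sigma^\nu$ by a sum of $j$ vectors of
$\hat X$. So it is in the image of $\hat X^s$, a contradiction.

The case $j=1$ shows that $E_B\neq V$, so $\hat X^s\to V$ is dominant. By
generic smoothness and Terracini's lemma it is a submersion at all nonzero
vectors over a general $P\in X^s$. This is the case $j=0$.
\end{proof}

Take general $p_1,\dots,p_s\in\hat X$ and the linear map $\C^s\to V$
sending $\lambda$ to $\sum\lambda_ip_i$. By Claim \ref{cl:open} each point
in the preimage of $E_B$ has at least $t+1$ zero coordinates. So this
preimage has dimension at most $s-t-1$. On the other hand a component of
$E_B$ of codimension $k$ contains the origin, and its preimage has
dimension at least $s-k$. Hence $k>t$.
\end{proof}

It remains to verify the numerical conditions.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\alpha=L^n/n!$, so that $N_k\sim\alpha k^n$. Fix $0<\theta<1/2$ so
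small that
$$\beta:=(1-\theta)^n-(1-2\theta)^n-\frac{1-(1-\theta)^n}{n}
=(n-1)\theta+O(\theta^2)$$
is positive. Set $a=\lfloor\theta d\rfloor$ and
$b=\lfloor a/(m+2)\rfloor-1$. Condition (i) holds for large $d$. This
follows from Theorem \ref{th:AH} applied to $X$ and to one smooth
$H\in|L|$, from Serre vanishing, and from semicontinuity in $H$. We have
$D'-D/n\sim\alpha\beta d^n$. The numbers $N_a$, $N_b$ and $D/n$ are also
asymptotic to positive multiples of $d^n$, while $a=o(d^n)$. So there is
$c'>0$ such that every large $d$ has room for $\lfloor c'd^n\rfloor$
blocks.

Apply Theorem \ref{th:codim} with $B=\emptyset$. Since $E_\emptyset\neq V$
and $(s-1)(n+1)<N_d$, the generic rank is $s$. The cone over $W_{g+1}$ is
contained in $E_\emptyset$, and has codimension bigger than
$\lfloor c'd^n\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forb}]
Let $X=\P^n$ and $L=\mathcal O(1)$. Apart from four pairs $(n,d)$, the
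generic rank is $g=\lceil N_d/(n+1)\rceil$, \cite{AH1}. So the minimal
decompositions of a general form depend on $g(n+1)-N_d$ parameters. If
$N_d\not\equiv1\pmod{n+1}$ this number is less than $n$, and the forbidden
locus is not empty.

Assume that $N_d\equiv1\pmod{n+1}$. We show that, with finitely many
exceptions, $d$ has room for $n$ blocks. For fixed $n$ this follows from
the previous proof, so we may take $n$ large and $m=5$. The identity
$dN_d=(n+1)\binom{n+d}{n+1}$ shows that $n+1$ divides $d$. In particular
$d>n$. Take $b=1$ and $a=14$. Then (ii) holds, (i) follows from Theorem
\ref{th:AH}, and $R=O(n^8)$. The differences
$\Delta_k=N_k-N_{k-1}=\binom{n-1+k}{k}$ increase with $k$, and
$\Delta_k\leq3\Delta_{k-1}$ for $k\geq n/2$. Hence, for large $n$,
$$\Delta_{14}\leq D'\leq D\leq3^{14}D'.$$
Since $N_{14}\geq\Delta_{14}\geq n^{14}/14!$, condition (iii) holds for
all large $n$, uniformly in $d>n$.

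Now apply Theorem \ref{th:codim} with $B=\{p\}$, where $p=[l]$ is any
point of $\P^n$. Here $s=g-1$. The forms $f$ such that no $f-\lambda l^d$
has rank at most $g-1$ lie in the preimage of $E_B$. So they have
codimension bigger than $n$. The constructible set of all such pairs
$(p,f)$ has therefore dimension less than $N_d$, and a general $f$ belongs
to none of them. For this $f$ and every $l$ we can write
$f=\lambda l^d+l_1^d+\dots+l_{g-1}^d$. As $f$ has rank $g$, we have
$\lambda\neq0$ and the decomposition is minimal.
\end{proof}

\begin{remark}
Theorem \ref{th:main} gives the order of magnitude of the codimension
whenever $W_{g+1}$ is not empty. It does not give its exact value, and we
have not tried to optimize the constants. For ternary forms $c$ cannot be
bigger than $1/2$. Indeed, by \cite{CCG} there are ternary monomials of
rank $\lfloor(d+1)^2/4\rfloor$, while $g\sim d^2/6$. If $\mu$ is the
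maximal rank, then $W_{g+1}$ contains all forms of rank at most $\mu-g-1$,
\cite[\S3]{BHMT}. Hence its dimension is at least
$(\frac12-o(1))\binom{d+2}2$. So for ternary forms both the dimension and
the codimension of the high rank locus have order $d^2$. We do not know
whether $1/2$ is the right constant.
\end{remark}

\end{document}
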